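\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\hx}{\hat x}

\begin{document}
\title{Large-distance expansion of holographic baryon form factors to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-distance expansion of the nucleon form factors to all
orders in $1/r$, in Yang-Mills--Chern-Simons models of holographic QCD with an
arbitrary background. The expansion has no logarithms, and the core of the
soliton enters only through the axial couplings and the moment of inertia. The
two- and three-pion parts are obtained in closed form. The universal ratio of
electromagnetic form factors becomes $18(1+\kappa/r^2+\dots)$, with the optimal
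bounds $2\langle r^2\rangle_\pi<\kappa<\frac{17}{4}\langle r^2\rangle_\pi$, and
new background-independent relations hold beyond leading order. The isoscalar
axial form factor, previously left open, falls as $r^{-12}$ with a positive
coefficient. Finally, the coefficients of the full nonlinear series for the
isovector magnetic form factor behave as $(2n+3)!/m_\rho^{2n}$ times a nonzero
entire function of $g_A$. The series therefore diverges, except possibly for a
discrete set of couplings.
\end{abstract}
\maketitle

\section{Introduction}

In a well-studied class of holographic models of large-$N_c$ QCD, the pion and
the towers of vector and axial mesons are modes of one five-dimensional gauge
field~\cite{Son,SS,Hirn}. Baryons are instantons of this
field~\cite{Hata,HSS,PW}, and are quantized like Skyrmions~\cite{ANW}. The
soliton is not known in closed form, but its tail can be studied analytically
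and compared with chiral dynamics.

Cherman, Cohen and Nielsen~\cite{CCN} observed that in chiral soliton models
with massless pions the isoscalar and isovector form factors in position space
satisfy
\begin{equation}
R(r)\equiv r^2\,\frac{G_E^S\,G_E^V}{G_M^S\,G_M^V}\to18,\qquad r\to\infty .
\label{R}
\end{equation}
The relation was then derived in chiral perturbation theory, with
$N_c\to\infty$ taken first~\cite{CK}. It holds in the hard-wall
model~\cite{PW,CCN}. In the Sakai-Sugimoto model it fails in the linear
approximation of ref.~\cite{HSS} and is restored by the nonlinear
terms~\cite{CI}. Colangelo, Sanz-Cillero and Zuo~\cite{CSZ} treated an arbitrary
background and found the leading term of the four electromagnetic form factors
and of the isovector axial one. They identified the order of the first
isovector corrections and the low-energy constants involved, and left the
isoscalar axial form factor open. Bolognesi and Sutcliffe~\cite{BS} showed that
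the linear and the power-law regimes hold in different regions, separated by a
radius logarithmic in the 't~Hooft coupling.

These works do not determine how the limit (\ref{R}) is approached, which
relations survive beyond leading order, or whether the expansion converges.
Here we answer these questions for an arbitrary background. We construct the
expansion to all orders and give its two- and three-pion parts explicitly,
Eqs.~(\ref{GEV})--(\ref{GMS}) and (\ref{GA}). They lead to sharp bounds on the
correction to (\ref{R}), Eq.~(\ref{kappa}), and to the relations
(\ref{rel1}), (\ref{rel2}) and (\ref{rel3}). We compute the isoscalar axial
tail, Eq.~(\ref{GA0}). We also prove the large-order law (\ref{large}), which
includes every nonlinear term.

Several ingredients have antecedents. Integrating out the bulk modes is
standard in the meson sector, where it ties the anomalous couplings to the
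even-parity ones~\cite{SS,Hirn,CSZmeson}. The appearance of the pion form factor
on the two-pion cut goes back to Frazer and Fulco~\cite{FF}. It was modelled for
Skyrmions in ref.~\cite{Holz}, and three-pion continua have been computed in
chiral perturbation theory~\cite{KP}. For the Skyrme model, the existence of an
expansion at infinity was proved in ref.~\cite{MSS}. Our large-order estimate
follows the idea of the weighted norms used for nonlinear ordinary differential
equations~\cite{Costin}.

Section~\ref{s2} introduces the models and puts the field equations in integral
form. The asymptotic solutions and their large-order behaviour are derived in
section~\ref{s3}, and the form factors in section~\ref{s4}. The last section
contains our conclusions.

\section{Holographic description of baryons}\label{s2}

\subsection{Action and currents}

We use the pion wave function as the fifth coordinate,
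$y\in[-1,1]$~\cite{CSZ}. With signature $(-,+,+,+)$ the action of the U(2) field
is
\begin{equation}
S=-\frac{f_\pi^2}{2}\int d^4x\,dy\,\tr\Big[\cF_{y\mu}\cF_y{}^{\mu}
+\frac{w(y)}{2}\cF_{\mu\nu}\cF^{\mu\nu}\Big]+S_{\rm CS},
\end{equation}
where $S_{\rm CS}$ is the Chern-Simons term at level $N_c$. The background is
the even, positive function $w$, equal to $2/(f_\pi^2\tilde g^2)$ in the notation
of ref.~\cite{CSZ}. We define
\begin{equation}
M_p=\int_{-1}^1w\,(1-y^2)^p\,dy,\qquad M_1>M_2>M_3>0,
\end{equation}
and require only that $w$ be continuous in $(-1,1)$ and that $M_1$ be finite.
This includes the flat, Cosh, hard-wall and Sakai-Sugimoto models, where $w$ is
proportional to $1$, $(1-y^2)^{-1}$, $(1-|y|)^{-1}$ and $\cos^{-4/3}(\pi y/2)$.
The first two moments give the pion charge radius and the Skyrme
parameter~\cite{Hirn,CSZ}:
\begin{equation}
M_1=\frac{8L_9}{f_\pi^2}=\frac23\langle r^2\rangle_\pi,\qquad
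M_2=\frac{2}{e_S^2f_\pi^2}.
\end{equation}

Write ${\cal A}=\frac12(\hat A+A^a\sigma^a)$ and treat $A$ as an isovector, with
$D_\mu=\partial_\mu+A_\mu\times$. Without sources, $A_\mu$ and $\hat A_\mu$
vanish at $y=\pm1$. Far from the core we can keep these conditions and choose
the gauge $A_y=-\theta(x)$, $\hat A_y=-\hat\theta(x)$, so that $f_\pi\theta$ is
the pion field. With a prime denoting $\partial_y$,
\begin{equation}
E_\mu\equiv F_{y\mu}=\partial_\mu\theta+A_\mu'-\theta\times A_\mu,\qquad
\hat E_\mu=\partial_\mu\hat\theta+\hat A_\mu',\qquad
D_y=\partial_y-\theta\times .
\end{equation}
The equations of motion for $A_\mu$ and $\hat A_\mu$ are
\begin{align}
&D_yE^\mu+wD_\nu F^{\nu\mu}+S^\mu=0,
&S^\mu&=\gamma\,\epsilon^{\mu\nu\rho\sigma}
 (\hat F_{\nu\rho}E_\sigma+F_{\nu\rho}\hat E_\sigma),\label{eom}\\
&\partial_y\hat E^\mu+w\,\partial_\nu\hat F^{\nu\mu}+\hat S^\mu=0,
&\hat S^\mu&=\gamma\,\epsilon^{\mu\nu\rho\sigma}
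 (F_{\nu\rho}\cdot E_\sigma+\hat F_{\nu\rho}\hat E_\sigma),\label{eomhat}
\end{align}
with $\epsilon^{0123}=1$ and $\gamma=N_c/(16\pi^2f_\pi^2)$. The currents
are~\cite{HSS}
\begin{equation}
J_V^\mu=-\frac{f_\pi^2}{2}\big[E^\mu(1)-E^\mu(-1)\big],\qquad
J_A^\mu=\frac{f_\pi^2}{2}\big[E^\mu(1)+E^\mu(-1)\big],
\label{J}
\end{equation}
and likewise for $\hat J_{V,A}$. The baryon current is $2\hat J_V/N_c$. Signs are
chosen so that the nucleon has positive baryon number and $g_A>0$.

The equation for $A_y$ is a constraint, ${\cal C}=0$. Given (\ref{eom}) and
(\ref{eomhat}), gauge invariance implies $D_y{\cal C}=0$. For a hedgehog
${\cal C}$ is parallel to $\theta$, so it is independent of $y$. At $y=\pm1$ it
equals $\partial_\mu E^\mu$, because $\cF_{\mu\nu}$ vanishes there. The
constraint is thus equivalent to $\partial_\mu J_A^\mu=0$, and its abelian
partner to $\partial_\mu\hat J_A^\mu=0$.

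\subsection{Integral equations}

Let $\cY$ be the space of $C^1$ functions on $[-1,1]$ vanishing at both ends,
with $\|b\|=\sup|b'|$. Let $\cG$ be the inverse of $-\partial_y^2$, with kernel
$\frac12(1+y_<)(1-y_>)$. Since $|b|\le\|b\|(1-y^2)$,
\begin{equation}
\|\cG\sigma\|\le\int|\sigma|\,dy,\qquad \int w|b|\,dy\le M_1\|b\| .
\label{bounds}
\end{equation}
To first order in the angular velocity of the soliton, the field equations read
\begin{align}
A_\mu&=\cG\big[wD^\nu F_{\nu\mu}+S_\mu-\theta\times\partial_\mu\theta
 -2\theta\times A_\mu'+\theta\times(\theta\times A_\mu)\big],\nonumber\\
\hat A_\mu&=\cG\big[w\,\partial^\nu\hat F_{\nu\mu}+\hat S_\mu\big],\label{int}\\
\nabla^2\theta&=-\tfrac12\partial_i\big[A_i'(1)+A_i'(-1)\big],\qquad
\nabla^2\hat\theta=-\tfrac12\partial_i\big[\hat A_i'(1)+\hat A_i'(-1)\big].
\label{pion}
\end{align}
Every term containing $w$ also contains a factor in $\cY$. By (\ref{bounds}),
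all the integrals converge and no ultraviolet cutoff is needed.

The operator $K=\cG w$ is self-adjoint and compact on $L^2(w\,dy)$. Its
eigenvalues are the inverse squared masses of the vector and axial mesons. The
largest, $m_\rho^{-2}$, is simple, and its eigenfunction $\psi\in\cY$ is even,
positive and concave. We shall use
\begin{equation}
h_n=K^n(1-y^2),\qquad V_k^+=K^k1,\qquad V_k^-=K^ky .
\end{equation}
If $u''+w\nabla^2u+\sigma=0$ and $u(\pm1)=0$, then
$u=\sum_k(K\nabla^2)^k\cG\sigma$ as a series in $1/r$. The symmetry of the kernel
gives
\begin{equation}
u'(1)\mp u'(-1)=-\sum_{k\ge0}\nabla^{2k}\int_{-1}^1V_k^\pm\,\sigma\,dy .
\label{bdry}
\end{equation}
On a spherical harmonic,
\begin{equation}
\nabla^{2k}\frac{Y_l}{r^{s}}=\lambda^{(l)}_k(s)\frac{Y_l}{r^{s+2k}},\qquad
\lambda_k^{(l)}(s)=\prod_{i=0}^{k-1}(s+2i+l)(s+2i-l-1).
\label{lap}
\end{equation}

\section{Asymptotic instanton solutions}\label{s3}

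\subsection{Static solution}

Denote by $[u,v]$ the matrix $u\,\hx_a\hx_i+v(\delta_{ai}-\hx_a\hx_i)$. Such
matrices multiply entry by entry. For a constant vector $e$,
\begin{equation}
\curl\big([u,v]e\big)=\frac{\partial_r(rv)-u}{r}\,\hx\times e,\qquad
\curl(\varphi\,e\times\hx)=\frac1r\big[2\varphi,\partial_r(r\varphi)\big]e .
\label{curl}
\end{equation}
The static hedgehog~\cite{Witten,PW} has
\begin{equation}
\theta=F(r)\hx,\qquad A_i^a=\varphi\,(e_a\times\hx)_i+[A_\parallel,A_\perp]_{ai},
\qquad \hat A_0=\hat A_0(r,y),
\end{equation}
where $e_a$ are the Cartesian unit vectors. The functions $\varphi$ and
$\hat A_0$ are even in $y$, while $A_\parallel$ and $A_\perp$ are odd.

We say that a field is $\cO(s)$ if, for every $k$, its $k$-th spatial
derivatives are $O(r^{-s-k})$, in the norm of $\cY$ when it depends on $y$.
\emph{Our only assumption on the soliton is that its fields are $\cO(\delta)$
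for some $\delta>0$.} This is weaker than the power series postulated in
refs.~\cite{PW,CI,CSZ}. We now show that such a solution has an asymptotic
expansion in powers of $1/r$, fixed by one number $\beta$.

Apart from $\theta\times\partial\theta$, each term on the right of (\ref{int})
contains $A$ or $\hat A$ together with two derivatives or with another field. If
$\theta=\cO(s)$, repeated substitution therefore gives $A,\hat A_0=\cO(2s+1)$,
and then $\nabla^2\theta=\cO(2s+2)$ by (\ref{pion}). The homogeneous solutions
of this radial equation are $\hx/r^2$ and $r\hx$, and the second is excluded.
Hence $\theta$ is a multiple of $\hx/r^2$ plus $\cO(2s)$; if $s=1$ we first lower
$s$ slightly. After finitely many steps,
\begin{equation}
\theta=\theta_1+\cO(4),\qquad \theta_1=\frac{\beta\hx}{r^2},\qquad
A,\hat A_0=\cO(5).
\end{equation}

Now iterate, starting from $\theta=\theta_1$ and $A=\hat A_0=0$. At each step
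compute $A,\hat A_0$ from (\ref{int}), and then $\theta$ from (\ref{pion}) with
$\beta$ fixed. A term $r^{-N}$ in $\theta$, $N>2$, is found by dividing by
$(N+1)(N-2)\neq0$, so neither logarithms nor new constants appear. Suppose two
configurations differ by $\cO(s)$ in $(A,\hat A_0)$ and by $\cO(s-1)$ in
$\theta$, with $s\ge5$. One step raises $s$ by two. The iteration thus defines a
unique series, and the true fields $A,\hat A_0$ differ from the $n$-th iterate by
$\cO(5+2n)$. This proves the statement.

Two rules organize the series. First, $\beta$, $w$ and $\gamma$ have the
dimension of a squared length, so each of them costs a factor $r^{-2}$. Second,
the equations are invariant under $y\to-y$ combined with
$\hat{\cal A}\to-\hat{\cal A}$, which reverses $\beta$. A term of order $\beta^p$
therefore has $y$-parity $(-1)^p$ in $A_\mu$ and $(-1)^{p+1}$ in $\hat A_\mu$.

The lowest orders in $\beta$ can be solved to all orders in $w$. At order
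$\beta^2$ the source $j_\mu=-\frac12\theta_1\times\partial_\mu\theta_1$ is
conserved, and $A_\mu''+w\nabla^2A_\mu=-2j_\mu$. Therefore
\begin{equation}
A_\mu^{(2)}=\sum_{n\ge0}h_n(y)\nabla^{2n}j_\mu .
\label{A2}
\end{equation}
Here $j_i^a=-\frac12\beta^2r^{-5}(e_a\times\hx)_i$, so that
\begin{equation}
\nabla^{2n}j_i=\frac{b_n}{r^{2n}}\,j_i,\qquad
b_n=\lambda_n^{(1)}(5)=\frac{(n+2)(2n+2)!}{4}.
\end{equation}
With $B_i=\frac12\epsilon_{ijk}F_{jk}$, Eq.~(\ref{curl}) gives
\begin{equation}
\partial\theta_1=\frac{\beta}{r^3}[-2,1],\qquad
B^{(2)}=\beta^2\sum_n\frac{b_nh_n}{r^{6+2n}}\,[-1,n+2].
\label{B2}
\end{equation}

At order $\beta^3$ the field $\hat A_0$ is driven by
$\hat S^0=2\gamma B_i\cdot E_i$, and $A_i$ by
$\sigma_i=-2\theta_1\times\partial_yA_i^{(2)}
=-\beta^3\sum_nb_nh_n'r^{-7-2n}[0,1]$. Setting $p_n=(n+3)b_n/3$, we obtain
\begin{equation}
\hat S^0=12\gamma\beta^3\sum_n\frac{p_nh_n}{r^{9+2n}},\qquad
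\curl\sigma^a=6\beta^3\sum_n\frac{p_nh_n'}{r^{8+2n}}\;\hx\times e_a .
\label{S3}
\end{equation}

\subsection{Rotation and quantization}

Let the soliton rotate with angular velocity $\Omega$, and put
$\xi=\Omega\times x$. To first order, $\theta$, $A_i$ and $\hat A_0$ are the
static fields carried by the rotation, so $\partial_t$ acts on them as minus the
Lie derivative along $\xi$. The fields $A_0$, $\hat A_i$ and $\hat\theta$ are
linear in $\Omega$~\cite{PW,CI}. They obey linear equations with sources built
from the static solution. The preceding argument applies to them and gives a
unique series with one more constant,
\begin{equation}
\hat\theta=\hat\beta\,\frac{\Omega\cdot\hx}{r^2}+\dots
\end{equation}
This constant appears at most linearly and costs a factor $r^{-3}$.

A general orientation is described by a matrix $D_{ab}$ acting on isovectors.
For a spin-up proton~\cite{ANW},
\begin{equation}
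\langle D_{33}\rangle=-\frac13,\qquad
\langle\Omega_3\rangle=-\langle D_{3b}\Omega_b\rangle=\frac1{2\Lambda},
\label{me}
\end{equation}
where $\Lambda=3/(2\Delta)$ is the moment of inertia and $\Delta$ the
delta-nucleon splitting. The two constants are fixed by the isovector and
isoscalar axial couplings~\cite{CSZ}:
\begin{equation}
\beta=\frac{3g_A}{8\pi f_\pi^2},\qquad
\hat\beta=-\frac{\Lambda\hat g_A}{4\pi f_\pi^2}.
\label{beta}
\end{equation}
The whole expansion thus depends on the core only through $g_A$, $\hat g_A$ and
$\Lambda$.

It is convenient to replace $A_0$ by $\alpha=A_0+\xi^iA_i$. Then
\begin{equation}
F_{0j}=-\xi^lF_{lj}-D_j\alpha,\qquad E_0=-\xi^lE_l+D_y\alpha .
\end{equation}
Adding $\xi^l$ times the spatial equation (\ref{eom}) to the temporal one, we
find
\begin{equation}
D_y^2\alpha+wD_jD_j\alpha=2w\,\Omega_jB_j-S_0-\xi^jS_j .
\label{alpha}
\end{equation}
The Bianchi identity $D_yB_i=\epsilon_{ijk}D_jE_k$ brings the isoscalar source to
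the form
\begin{equation}
\hat S^i=2\gamma\Big\{\xi^iB_k\cdot E_k+\epsilon_{ijk}\partial_j(\alpha\cdot E_k)
-\partial_y(\alpha\cdot B_i)\Big\}
+\gamma\,\epsilon^{i\nu\rho\sigma}\hat F_{\nu\rho}\hat E_\sigma .
\label{Si}
\end{equation}

We set $\hat\beta=0$ for the moment. Equation (\ref{A2}) then holds also for
$\mu=0$, with $j_0=-\xi^ij_i=\frac12\beta^2r^{-4}[0,1]\Omega$. The decomposition
$[0,1]=\frac23[1,1]-\frac13[2,-1]$ separates $l=0$ from $l=2$, for which
\begin{equation}
\lambda_n^{(0)}(4)=\frac{2b_n}{n+2}=\frac{(2n+2)!}{2},\qquad
\lambda_n^{(2)}(4)=\frac{b_n}{2n+1}.
\end{equation}
It follows that
\begin{equation}
\alpha^{(2)}=\sum_{n\ge1}h_n\alpha_n,\qquad
\alpha_n=\frac{n\,b_n}{(n+2)(2n+1)}\,\frac{\beta^2}{r^{4+2n}}\,[1,-n-1]\,\Omega .
\label{alpha2}
\end{equation}
At order $\beta^3$ only the first two terms of (\ref{Si}) contribute. From
(\ref{curl}), (\ref{S3}) and (\ref{alpha2}),
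\begin{equation}
\hat S^i=12\gamma\beta^3\sum_n\frac{q_nh_n}{r^{8+2n}}(\Omega\times\hx)_i,\qquad
q_n=p_n-\frac{n(n+2)b_n}{3(2n+1)}=\frac{n^2+5n+3}{3(2n+1)}\,b_n .
\label{S3i}
\end{equation}

\subsection{Large-order behaviour}\label{s3c}

Write the full static series as $u=(A_i,\hat A_0)=\sum_{N\ge5}u_Nr^{-N}$, where
only odd $N$ occur, and set $m_\rho=1$. We prove that, for all complex $\beta$
and $\gamma$,
\begin{equation}
\|u_N\|\le C\,(N-2)!,\qquad
\lim_{N\to\infty,\ N\ {\rm odd}}\frac{\varphi_N}{(N-2)!}\quad
\text{exists in }\cY .
\label{claim}
\end{equation}
The bound is uniform on bounded sets of $(\beta,\gamma)$.

\emph{Powers of $K$.} Concavity of $\psi$ gives $|b|\le C\|b\|\psi$ for
$b\in\cY$. Since $K$ has a positive kernel and $K\psi=\psi$, also
$|K^kb|\le C\|b\|\psi$. By (\ref{bounds}) the powers $K^k$ are uniformly bounded
on $\cY$. Moreover, $K^kb$ tends in $L^2(w\,dy)$ to the projection of $b$ on
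$\psi$. By dominated convergence it does so in $L^1(w\,dy)$, and hence, applying
$K$ once more, in $\cY$.

\emph{Norms.} For a large integer $\nu$ define
\begin{equation}
\omega_i=\max(\nu,i-2),\quad W_N=\prod_{i=1}^N\omega_i,\quad
\|u\|_\infty=\sup_N\frac{\|u_N\|}{W_N},\quad
\|u\|_1=\sum_N\frac{\|u_N\|}{W_N}.
\end{equation}
For $N\ge\nu+2$ the weight $W_N$ is a constant multiple of $(N-2)!$. For
coefficients not in $\cY$, such as those of $\theta$ or $A'$, we use the
supremum over $y$. In the following estimates $C$ does not depend on $\nu$.

Spatial derivatives are bounded in both norms, because $NW_N\le2W_{N+1}$.
Furthermore,
\begin{equation}
\|r^{-2}u\|_1\le\frac C\nu\|u\|_\infty,\qquad
\|uv\|_1\le C\nu^2\|u\|_\infty\|v\|_\infty ,
\label{prod}
\end{equation}
the second for series starting at $N\ge3$. The first follows from
$\sum_i\omega_i^{-2}\le C/\nu$. The second follows from
$W_jW_k/W_{j+k}\le(\nu/\omega_k)^3$ for $3\le j\le k$, together with
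$\sum_kk(\nu/\omega_k)^3\le C\nu^2$.

Equation (\ref{pion}) expresses $\vartheta=\theta-\theta_1$ linearly through
$u$, with $|\vartheta_{N-1}|\le C\|u_N\|/N$. Hence
\begin{equation}
\|\partial\vartheta\|_\infty+\|\vartheta/r\|_\infty\le C\|u\|_\infty,\qquad
\|\vartheta\|_\infty\le C\nu\|u\|_\infty .
\label{vartheta}
\end{equation}
After eliminating $\vartheta$, Eqs.~(\ref{int}) become
\begin{equation}
u=Lu+u^{(0)}+{\cal N}(u),\qquad
Lu=(-K\curl\curl A,\;K\nabla^2\hat A_0),\qquad u^{(0)}=(h_0j,0),
\end{equation}
with $\|u^{(0)}\|_1\le C\nu^{-5}$.

\emph{The linear term.} The Laplacian multiplies the power $r^{-N}$ by $N(N-1)$
for $l=0$, and by $N(N-1)-2$ for $l=1$. Both factors are at most
$W_{N+2}/W_N$. This covers $\hat A_0$ and $\varphi$. On
$[A_\parallel,A_\perp]$ we write $L^k=-K^k\curl\nabla^{2k-2}\curl$, where the
Laplacians act on an $l=1$ field by (\ref{curl}). Since the $K^k$ are uniformly
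bounded,
\begin{equation}
\|(1-L)^{-1}v\|_\infty\le C\|v\|_1 .
\end{equation}

\emph{The remaining terms.} Consider ${\cal N}$ as a map from the ball
$\|u\|_\infty\le\nu^{-4}$ into the space with norm $\|\cdot\|_1$. Each of its
terms linear in $u$ contains $\theta_1$, and so has the form $r^{-2}$ times a
series bounded by $C\|u\|_\infty$. By (\ref{prod}) its Lipschitz constant is
$O(1/\nu)$. A term of degree $d\ge2$ involves $d-1$ products and at most $d-1$
undifferentiated factors $\vartheta$. By (\ref{prod}) and (\ref{vartheta}) its
Lipschitz constant is at most $C(\nu^2\cdot\nu\cdot\nu^{-4})^{d-1}$.

There are finitely many terms. For large $\nu$, the map
$u\mapsto(1-L)^{-1}(u^{(0)}+{\cal N}(u))$ is therefore a contraction of the ball
into itself. Its fixed point is the unique series constructed above. This proves
the bound in (\ref{claim}), and shows that $u^{(0)}+{\cal N}(u)$ has finite norm
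$\|\cdot\|_1$.

\emph{The limit.} Let $v_M$ be the coefficients of the $\varphi$ component of
$u^{(0)}+{\cal N}(u)$. Then
\begin{equation}
\frac{\varphi_N}{W_N}=\sum_{M+2k=N}
\frac{\lambda_k^{(1)}(M)\,W_M}{W_{M+2k}}\;\frac{K^kv_M}{W_M}.
\end{equation}
At fixed $M$ the first factor lies in $[0,1]$ and decreases with $k$, so it
converges. The sequence $K^kv_M$ converges too. The terms are dominated by the
summable sequence $C\|v_M\|/W_M$, and the limit in (\ref{claim}) follows.

\section{Asymptotic form factors}\label{s4}

Let $\langle\cdots\rangle$ denote the expectation value in a spin-up proton,
averaged over the direction of $x$. With the normalization of ref.~\cite{CSZ},
\begin{align}
G_E^S&=\frac{\langle\hat J_V^0\rangle}{N_c},&
G_M^S&=\frac{\langle(x\times\hat J_V)_3\rangle}{2N_c},&
\hat G_A&=\langle\hat J_A^{\,i=3}\rangle,\nonumber\\
G_E^V&=\langle J_V^{0,a=3}\rangle,&
G_M^V&=\tfrac12\langle(x\times J_V^{a=3})_3\rangle,&
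G_A&=\langle J_A^{i=3,a=3}\rangle .
\end{align}

\subsection{Electromagnetic form factors}

Inserting (\ref{A2}) in (\ref{J}) gives
\begin{equation}
J_V^\mu=2f_\pi^2F_\pi(\nabla^2)j^\mu,\qquad
F_\pi(t)=\sum_nc_nt^n,\qquad c_n=-\tfrac12h_n'(1)>0 .
\end{equation}
The same calculation with two plane waves in place of $\theta_1$ identifies
$F_\pi$ with the pion form factor. For the isoscalar current we insert
(\ref{S3}) and (\ref{S3i}) in (\ref{bdry}), and define
\begin{equation}
T_{kn}=\frac34\int_{-1}^1V_k^+h_n\,dy .
\end{equation}
Using (\ref{me}), the terms of lowest order in $\beta$ and independent of
$\hat\beta$ are, to all orders in $1/r$,
\begin{align}
G_E^V\big|_{2\pi}&=\frac{f_\pi^2\beta^2}{3\Lambda r^4}
 \sum_n\frac{(2n+2)!}{2}\,\frac{c_n}{r^{2n}},\label{GEV}\\
G_M^V\big|_{2\pi}&=\frac{f_\pi^2\beta^2}{9r^4}
 \sum_n\frac{(n+2)(2n+2)!}{4}\,\frac{c_n}{r^{2n}},\label{GMV}\\
G_E^S\big|_{3\pi}&=\frac{\beta^3}{2\pi^2r^9}
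 \sum_{k,n}\frac{T_{kn}\,p_n\,\lambda^{(0)}_k(9+2n)}{r^{2k+2n}},\label{GES}\\
G_M^S\big|_{3\pi}&=\frac{\beta^3}{12\pi^2\Lambda r^7}
 \sum_{k,n}\frac{T_{kn}\,q_n\,\lambda^{(1)}_k(8+2n)}{r^{2k+2n}} .\label{GMS}
\end{align}
All coefficients are positive. Since $c_0=T_{00}=p_0=q_0=1$, the first terms
reproduce those of ref.~\cite{CSZ}.

The omitted terms carry an extra factor $\beta^2$ or $\gamma\hat\beta$, so they
are of relative order $r^{-4}$ or smaller. The formulas above thus give the
complete first corrections, which we write as factors $1+\delta/r^2$. From
$\cG1=h_0/2$ and $\cG h_0=h_0(4+h_0)/12$,
\begin{equation}
c_1=\frac{M_1}{4},\qquad T_{10}=\frac{4M_1+M_2}{16},\qquad T_{01}=\frac{3M_2}{8}.
\end{equation}
With $p_1=24$ and $q_1=18$ we find
\begin{equation}
\delta_E^V=3M_1,\quad \delta_M^V=\frac92M_1,\quad
\delta_E^S=\frac92(4M_1+3M_2),\quad \delta_M^S=\frac{27}{8}(4M_1+3M_2).
\label{deltas}
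\end{equation}
The ratio (\ref{R}) becomes
\begin{equation}
R(r)=18\Big[1+\frac{\kappa}{r^2}+O(r^{-4})\Big],\qquad
\kappa=3M_1+\frac{27}{8}M_2=2\langle r^2\rangle_\pi+\frac{27}{4e_S^2f_\pi^2}.
\end{equation}
Since $0<M_2<M_1$, every background satisfies
\begin{equation}
2\langle r^2\rangle_\pi<\kappa<\frac{17}{4}\langle r^2\rangle_\pi .
\label{kappa}
\end{equation}
The bounds are optimal: they are approached by concentrating $w$ near $y=\pm1$
and near $y=0$, respectively. The flat, Cosh and hard-wall models give
$\kappa/\langle r^2\rangle_\pi=19/5$, $7/2$ and $27/8$.

The limit $18$ is therefore always approached from above, and slowly. For
$\langle r^2\rangle_\pi\simeq0.43$~fm$^2$, $\kappa$ lies between about $0.9$ and
$1.8$~fm$^2$. By contrast, the Noether currents of the Skyrme model~\cite{ANW}
give $R=18$ at every $r$.

Other combinations remain independent of the background beyond leading order.
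Since $\delta_M^S=\frac34\delta_E^S$,
\begin{equation}
\Lambda\,G_M^S(r)-\frac1r\int_r^\infty s^2G_E^S(s)\,ds=O(r^{-11}).
\label{rel1}
\end{equation}
In the isovector channel, (\ref{GEV}) and (\ref{GMV}) cancel term by term in
$G_M^V+\frac{\Lambda}{12}r\partial_rG_E^V$, for any $F_\pi$. By power counting,
two contributions remain before order $r^{-10}$.

The first, of order $\beta^4r^{-8}$, contains neither $w$ nor $\gamma$. For
$w=\gamma=0$, Eq.~(\ref{eom}) is $D_yE=0$, and integrating it gives the currents
of the nonlinear sigma model. Then $G_M^V=\frac19f_\pi^2\sin^2F$ and
$G_E^V=\frac{1}{3\Lambda}f_\pi^2\sin^2F$, where
$\partial_r(r^2\partial_rF)=\sin2F$. Its solution is
$F=\beta/r^2-\beta^3/(21r^6)+\dots$, so
$\sin^2F=\beta^2/r^4-3\beta^4/(7r^8)+\dots$

The second comes from
$S^0=2\gamma B_k\partial_k\hat\theta=4\gamma h_0\beta^2\hat\beta\,\Omega/r^9$.
By (\ref{bdry}) it adds $-N_c\beta^2\hat\beta/(12\pi^2\Lambda r^9)$ to $G_E^V$.
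Combining the two,
\begin{equation}
G_M^V+\frac{\Lambda}{12}\,r\,\partial_rG_E^V
=\frac{f_\pi^2\beta^4}{21\,r^8}+\frac{N_c\beta^2\hat\beta}{16\pi^2r^9}+O(r^{-10}).
\label{rel2}
\end{equation}
This relation is independent of the background through five powers of $1/r$
beyond the leading terms.

\subsection{Axial form factors}

Both axial currents are conserved and have the form $J=[u,v]e$, with $e=e_a$ or
$e=\Omega$. Conservation means $\partial_r(r^2u)=2rv$. The angular average is
$\bar Je$, with $\bar J=(u+2v)/3$. If $\curl J=c(r)\,\hx\times e$, then
(\ref{curl}) gives $\partial_r\bar J=2c/3$, that is,
\begin{equation}
\bar J(r)=-\frac23\int_r^\infty c(s)\,ds .
\label{avg}
\end{equation}
Only the curl is needed, so the corrections to $\theta$ and $\hat\theta$ do not
enter directly. The curl of the gauge field obeys an equation of the type solved
by (\ref{bdry}).

For the isovector current we use (\ref{S3}) and define
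$U_{kn}=-\frac34\int V_k^-h_n'\,dy$. Then
\begin{equation}
c=4f_\pi^2\beta^3\sum_{k,n}U_{kn}\,p_n\,\lambda_k^{(1)}(8+2n)\,r^{-8-2k-2n},
\end{equation}
and $G_A=-\bar J/3$ gives
\begin{equation}
G_A\big|_{3\pi}=\frac{8f_\pi^2\beta^3}{9r^7}\sum_{k,n}
\frac{U_{kn}\,p_n\,\lambda_k^{(1)}(8+2n)}{(7+2k+2n)\,r^{2k+2n}} .
\label{GA}
\end{equation}
The first term, $8f_\pi^2\beta^3/(63r^7)$, agrees with ref.~\cite{CSZ}. From
$U_{10}=(M_1-M_2)/4$ and $U_{01}=3M_2/8$ we obtain
$\delta_A=\frac72(3M_1-M_2)$. Eliminating $M_1$ and $M_2$ with (\ref{deltas})
gives a relation between the axial, isoscalar and isovector channels:
\begin{equation}
54\,\delta_A+14\,\delta_E^S=273\,\delta_E^V .
\label{rel3}
\end{equation}

The isoscalar axial current is driven by the part of (\ref{Si}) that is odd in
$y$. This part is even in $\beta$, and $\hat S$ is at least cubic, so it starts
at order $\beta^4$. The first term of (\ref{Si}) is even in $y$. The last has no
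term of order $\beta^4$. Terms with $\hat\beta$ start at
$\gamma^2\hat\beta\beta^4r^{-15}$. We are left with the second and third terms,
both of which could contribute at order $r^{-12}$.

The second does not. At the lowest power of $1/r$, Eq.~(\ref{int}) gives
$A_i^{(3)}=\frac23yh_0\,\theta_1\times j_i$, and (\ref{curl}) then gives
$B^{(3)}=y\,\theta_1\times B^{(2)}$. Since $\alpha^{(2)}=h_1\alpha_1$ and
$h_1''\alpha_1=2w\,\Omega_jB_j^{(2)}$ at this power, Eq.~(\ref{alpha}) becomes
\begin{equation}
\partial_y^2\alpha^{(3)}=(2h_1'+yh_1'')\,\theta_1\times\alpha_1,
\qquad\text{so}\qquad \alpha^{(3)}=yh_1\,\theta_1\times\alpha_1 .
\end{equation}
With $E_k^{(2)}=y\,\theta_1\times\partial_k\theta_1$, the term of order
$\beta^4r^{-11}$ in $\alpha\cdot E_k$ is
\begin{equation}
yh_1\big[\alpha_1\cdot(\theta_1\times\partial_k\theta_1)
+(\theta_1\times\alpha_1)\cdot\partial_k\theta_1\big]=0 .
\end{equation}

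For the third term we use $\alpha_1=2\beta^2r^{-6}[1,-2]\Omega$ and (\ref{B2}):
\begin{equation}
\hat S\big|_{\rm odd}=\frac{4\gamma\beta^4}{r^{12}}\,(h_0h_1)'\,[1,4]\,\Omega
+O(r^{-14}).
\end{equation}
Equations (\ref{bdry}) and (\ref{curl}) give
$c=-90f_\pi^2\gamma\beta^4I\,r^{-13}$ at leading order, where
\begin{equation}
I=\int_{-1}^1h_0h_1\,dy=\int_{-1}^1w\,h_0\,\cG h_0\,dy=\frac{4M_2+M_3}{12}.
\end{equation}
By (\ref{avg}), $\bar J=5f_\pi^2\gamma\beta^4I\,r^{-12}$, and
$\hat G_A=\bar J/(2\Lambda)$. Using (\ref{beta}),
\begin{equation}
\hat G_A(r)=\frac{45\,\zeta}{2^{15}\pi^6}\,
\frac{N_c\,\Delta\,g_A^4}{e_S^2f_\pi^{10}}\,\frac{1}{r^{12}}+O(r^{-14}),\qquad
\zeta=1+\frac{M_3}{4M_2}\in\Big(1,\frac54\Big).
\label{GA0}
\end{equation}
The leading term is a four-pion effect and does not involve $\hat g_A$. Unlike
the other five leading terms it depends on the background. It is nevertheless
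always positive, and the Skyrme parameter fixes it to within $25\%$.

\subsection{Divergence of the expansion}

Write the complete series, with all nonlinear terms, as
$G_M^V\sim\sum_nP_n\,r^{-4-2n}$. Each $P_n$ is a polynomial in $\beta$ and
$\gamma$, even in $\beta$, and is a fixed multiple of $\varphi_{2n+5}'(1)$. By
(\ref{claim}), the polynomials $P_nm_\rho^{2n}/(2n+3)!$ converge pointwise and
are locally uniformly bounded. By Vitali's theorem they converge locally
uniformly to an entire function ${\cal S}$.

The coefficient of $\beta^2$ in ${\cal S}$ follows from (\ref{GMV}). Since
$m_\rho^{2n}h_n$ tends to a positive multiple of $\psi$, the limit
$g=\lim_nc_nm_\rho^{2n}$ exists and is positive. It is the strength of the
$\rho$ pole, $F_\pi\sim g\,m_\rho^2/(m_\rho^2-t)$. We conclude that
\begin{equation}
P_n=\frac{(2n+3)!}{m_\rho^{2n}}\,\big[{\cal S}(\beta,\gamma)+o(1)\big],\qquad
{\cal S}=\frac{g f_\pi^2}{72}\,\beta^2+O(\beta^4).
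\label{large}
\end{equation}

For any background and any $\gamma$, the zeros of ${\cal S}$ in $\beta$ are
isolated. Away from them the series diverges for every $r$. In particular, it
diverges for all sufficiently small $\beta\neq0$, uniformly for bounded
$\gamma$. This includes the Sakai-Sugimoto baryon at large 't~Hooft coupling,
where both $\beta$ and $\gamma$ are inversely proportional to the
coupling~\cite{HSS}.

The terms decrease until $2n\simeq m_\rho r$, where they are of order
$e^{-m_\rho r}$ up to a power of $r$. This is the scale of the Yukawa terms of
the linear approximation. The connection is explicit in (\ref{GEV}), which is
the term-by-term expansion of
\begin{equation}
\frac{f_\pi^2\beta^2}{6\Lambda r}\int_0^\infty d\mu\;\mu^2F_\pi(\mu^2)\,e^{-\mu r}.
\end{equation}
Passing above or below the pole of a vector meson of mass $m$ changes the
integral by a multiple of $e^{-mr}/r$. Terms of this form are invisible at every
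order in $1/r$, in agreement with the two regimes found in ref.~\cite{BS}.

\section{Conclusions}

We have extended the large-distance analysis of holographic baryons from the
leading power to all orders, for every background with finite $L_9$. The
two- and three-pion tails are explicit. The correction to the ratio $18$ has a
definite sign and optimal bounds, and three new relations hold independently of
the background. The isoscalar axial form factor falls as $r^{-12}$. The full
nonlinear series is factorially divergent, at a rate set by the $\rho$ mass,
outside a discrete set of couplings.

The results hold in the chiral limit, at leading order in the collective
quantization, with $N_c\to\infty$ taken before $r\to\infty$. The statements
about the series need no further hypothesis. Their application to an actual
soliton uses the decay assumption of section~\ref{s3}, which we have not derived
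from finiteness of the energy. Whether ${\cal S}$ has real zeros other than
$\beta=0$, and whether the full series is Borel summable, remain open.

\end{document}
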